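\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\begin{document}

\title{A Short Proof that Doubling Subsets of $\ell_p$, $p>2$,\\ Admit No Dimension Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bartal, Gottlieb and Neiman, and independently Lafforgue and Naor, showed that for $p>2$ there are $n$-point subsets of $\ell_p$ with doubling constant $O(1)$ that need distortion $\Omega\big((\log n/d)^{1/2-1/p}\big)$ to embed into $\ell_p^d$. We give a short, self-contained proof. The set is defined by one formula, the lower bound is one application of the quadrilateral inequality per scale, and the doubling property comes from summing a geometric series. The same set works for every dimension and distortion, and all constants are absolute.
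\end{abstract}

\section{Introduction}

By the Johnson--Lindenstrauss Lemma \cite{JL84}, any $n$ points of $\ell_2$ can be placed in $O(\log n)$ dimensions with constant distortion. One may hope for a dimension independent of $n$, in $\ell_2$ or in other $\ell_p$ spaces, when the points have small intrinsic dimension. The usual way to express this assumption is through the \emph{doubling constant}. A metric space has doubling constant at most $\lambda$ if, for all $r>0$, each of its closed balls of radius $2r$ is contained in a union of at most $\lambda$ of its closed balls of radius $r$. A map has \emph{distortion} at most $D\ge1$ if, after rescaling, it multiplies every distance by a factor in $[1,D]$. The following question was posed for $p=2$ in \cite{LP01,GKL03}.

\begin{question}\label{q}
Does every finite subset of $\ell_p$ embed into $\ell_p^d$ with distortion $D$, where $d$ and $D$ depend only on $p$ and on the doubling constant of the subset?
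\end{question}

For $p>2$ the answer is negative, as was shown by Bartal, Gottlieb and Neiman \cite{BGN} and by Lafforgue and Naor \cite{LN14}. The purpose of this note is to give a simpler proof of their quantitative theorem, which we state with explicit constants.

\begin{theorem}\label{thm:main}
Let $p>2$ and let $n$ be a positive integer. There is an $n$-point set $A\subseteq\ell_p$ with doubling constant at most $512$ such that, for every $d\ge1$, every embedding of $A$ into $\ell_p^d$ has distortion
\[
D\ge\frac18\left(\frac{\log_2 n}{7d}\right)^{\frac12-\frac1p}.
\]
\end{theorem}

\paragraph{Techniques.}
We keep the main idea of \cite{BGN}: draw a thin copy of the Laakso graph in $\ell_p$, using a new coordinate for each of its $k$ levels, and show that a potential on the edges grows from level to level. In \cite{BGN} the copy is built recursively, and the height of each new diamond is proportional to the $\ell_p$ length of the edge it replaces. Here it is a union of $2^k$ Lipschitz curves with a common parameter $x\in\R$, and the heights are fixed functions of $x$. This shortens both halves of the proof.

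In the lower bound, we normalize the potential by the parameter length of an edge rather than by its $\ell_p$ length. The potential then grows by a constant at every level. There is no loss term, and hence no thinness parameter to tune against $d$ and $D$. The $\ell_p$ norm of the source enters the upper bound on the potential only once, through the Lipschitz constant of the curves.

For the doubling property, we slide nearby points along their curves to a common value of $x$. At any fixed $x$ the nonzero heights grow geometrically with the level, so only five levels matter at a given radius. This replaces the inductive analysis of adjacent and disjoint segments in \cite{BGN}.

\subsection{Related Work}

We know of three earlier proofs. Besides the one in \cite{BGN}, there is that of Lafforgue and Naor \cite{LN14}, who embed snowflakes of the Heisenberg group into $L_p$ and invoke a nonembeddability theorem for that group \cite{ANT13}. As we do, they obtain one set for all $d$ and $D$, and pass from $\ell_p^d$ to Euclidean space at a cost of $d^{1/2-1/p}$. The third proof, by Baudier, \'Swi\k{e}cicki and Swift \cite{BSS21}, is elementary and is, with \cite{BGN}, the closest to ours. It applies a self-improvement argument in the style of \cite{JS09} to the sets of \cite{BGN}, balancing a gain against a loss at each level, and quotes the doubling property from \cite{BGN}. Both \cite{LN14} and \cite{BSS21} also treat uniformly convex targets, which we do not consider.

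Several ingredients below are borrowed. Indexing points by a real parameter and one binary choice per scale goes back to Laakso \cite{L00}. Growth of the stretch from level to level is the standard argument for Laakso and diamond graphs \cite{L02,LP01,NR03,GKL03}, and the use of the quadrilateral inequality for nonembeddability goes back to Enflo \cite{E69}. Tent functions, one per level, serve as coordinates of a Laakso-type subset of $\ell_2$ in a withdrawn preprint of Schioppa \cite{S17}; we use no result from it. Covering a ball by subdividing the base and splitting the levels into coarse, intermediate and fine ones is also how doubling is proved, for a different set, in \cite{O26}.

\paragraph{Other lower bounds on dimension reduction.}
For $\ell_1$, dimension reduction was ruled out in \cite{BC05} (see also \cite{LN04}), and for doubling subsets in \cite{LMN05}. A recent preprint of OpenAI \cite{O26} gives a negative answer to Question~\ref{q} for $p=2$, and constructs a doubling set with no finite-dimensional bi-Lipschitz embedding inside every infinite-dimensional Banach space. That argument uses differentiation and compactness, and states no bound in terms of $n$. Naor and Ren \cite{NR26} showed that for $p>2$ some $n$-point subsets of $\ell_p$ need more than $O(\log n)$ dimensions at constant distortion. Their sets are nets in high-dimensional spheres, so they are not uniformly doubling.

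\section{Construction}

Fix $p>2$ and an integer $k\ge1$. Put $L=k^{1/p}$, and let $e_0,\dots,e_k$ be the standard basis of $\ell_p^{k+1}$. For $i\in[k]=\{1,\dots,k\}$, $S\subseteq[k]$ and $x\in\R$, define
\[
g_i(x)=\max\big\{\dist(x,4^i\Z)-4^{i-1},\,0\big\},
\qquad\qquad
F_S(x)=Lx\,e_0+\sum_{i\in S}g_i(x)\,e_i .
\]
Thus $g_i$ vanishes on $4^i\Z$, and has a tent of height $4^{i-1}$ over the middle half of each gap in $4^i\Z$. The curve $F_S$ climbs the tents of the levels in $S$ and ignores the others (see Figure~\ref{fig}). Let $X_k$ be the union of the $2^k$ curves, and let
\[
A_k=\big\{F_S(x)\ :\ S\subseteq[k],\ x\in\{0,1,\dots,4^k\}\big\}\subseteq X_k .
\]
Then $|A_k|\le 2^k(4^k+1)\le10^k$. Each $g_i$ is $1$-Lipschitz and $L^p=k$, so for all $S,x,y$,
\begin{equation}\label{eq:lip}
\|F_S(x)-F_S(y)\|_p\le(k+|S|)^{1/p}\,|x-y|\le 2L\,|x-y| .
\end{equation}

\begin{figure}[ht]
\centering
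\begin{tikzpicture}[x=1.7cm,y=0.9cm]
\draw (0,0)--(4,0);
\draw (1,0)--(2,1)--(3,0);
\foreach \t in {0,1,2,3,4} \fill (\t,0) circle (1.6pt);
\fill (2,1) circle (1.6pt);
\node[left] at (0,0) {$a$};
\node[right] at (4,0) {$b$};
\node[above] at (2,1) {$u$};
\node[below] at (2,0) {$v$};
\end{tikzpicture}
\caption{The curves $F_{S\cup\{i\}}$ and $F_{S\setminus\{i\}}$ over one gap of $4^i\Z$, projected to the coordinates $0$ and $i$.}\label{fig}
\end{figure}

\section{Distortion-Dimension Tradeoff}

Let $f$ be a map from $A_k$ to a Euclidean space that does not decrease distances, that is, $\|f(a)-f(b)\|_2\ge\|a-b\|_p$ for all $a,b\in A_k$. For $0\le i\le k$, a \emph{level $i$ edge} is a pair $\{F_S(x),F_S(x+4^i)\}$ with $S\subseteq[k]$, $x\in4^i\Z$ and $0\le x<4^k$. The potential of level $i$ is
\[
M_i=\max\left\{\frac{\|f(a)-f(b)\|_2}{4^i}\ :\ \{a,b\}\text{ is a level $i$ edge}\right\}.
\]
We use the quadrilateral inequality: any four vectors $\alpha,\beta,\mu,\nu$ in a Euclidean space satisfy
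\begin{equation}\label{eq:quad}
\|\alpha-\beta\|_2^2+\|\mu-\nu\|_2^2\le
\|\alpha-\mu\|_2^2+\|\mu-\beta\|_2^2+\|\beta-\nu\|_2^2+\|\nu-\alpha\|_2^2 ,
\end{equation}
because the right side exceeds the left by $\|\alpha+\beta-\mu-\nu\|_2^2$.

\begin{lemma}\label{lem:pot}
For every $i\in[k]$ we have $M_{i-1}^2\ge M_i^2+\frac1{16}$.
\end{lemma}

\begin{proof}
Write $h=4^{i-1}$, and let $a=F_S(x)$ and $b=F_S(x+4h)$ form a level $i$ edge attaining $M_i$. Put
\[
u=F_{S\cup\{i\}}(x+2h),\qquad v=F_{S\setminus\{i\}}(x+2h).
\]
Since $g_i(x+2h)=h$, we have $u-v=he_i$, and so $\|f(u)-f(v)\|_2\ge h$. Since $g_i(x)=g_i(x+4h)=0$, both curves $F_{S\cup\{i\}}$ and $F_{S\setminus\{i\}}$ pass through $a$ and $b$. Hence each of $u,v$ is joined to each of $a,b$ by a path of two level $i-1$ edges, and the images of these four pairs are at distance at most $2hM_{i-1}$. Applying \eqref{eq:quad} to $f(a),f(b),f(u),f(v)$ gives
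\[
(4hM_i)^2+h^2\le4\,(2hM_{i-1})^2 .
\]
Divide by $16h^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n<10$ the claimed bound is less than $1$, and any $n$ points on a line will do. Otherwise let $k=\lfloor\log_{10}n\rfloor$, so that $|A_k|\le n$ and $k\ge\frac12\log_{10}n\ge\frac17\log_2n$. Add points of $X_k$ to $A_k$ to obtain a set $A$ of exactly $n$ points. Its doubling constant is at most $512$ by Lemma~\ref{lem:doubling} below.

Let $f:A\to\ell_p^d$ multiply every distance by a factor in $[1,D]$. All $w\in\R^d$ satisfy $\|w\|_p\le\|w\|_2\le d^{1/2-1/p}\|w\|_p$. So, as a map into $\ell_2^d$, $f$ multiplies every distance by a factor in $[1,Dd^{1/2-1/p}]$. Summing Lemma~\ref{lem:pot} over $i\in[k]$ gives $M_0^2\ge k/16$. By \eqref{eq:lip}, a level $0$ edge has $\ell_p$ length at most $2L$. Therefore
\[
\frac{\sqrt k}{4}\le M_0\le 2k^{1/p}\cdot Dd^{1/2-1/p},
\]
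that is, $D\ge\frac18(k/d)^{1/2-1/p}$.
\end{proof}

\begin{remark}
For any $q\ge1$, the identity from $\ell_q^d$ to $\ell_2^d$ has distortion $d^{|1/2-1/q|}$. The same argument therefore shows that embedding $A$ into $\ell_q^d$ requires distortion at least $\frac18k^{1/2-1/p}\,d^{-|1/2-1/q|}$, which recovers the corresponding remark in \cite{BGN}.
\end{remark}

\section{\texorpdfstring{$X_k$}{Xk} is Doubling}

The key fact is that, at any fixed parameter, each nonzero height is at least twice every height of a lower level.

\begin{lemma}\label{lem:geom}
If $j<i$ and $g_i(y)>0$, then $g_i(y)\ge2g_j(y)$.
\end{lemma}

\begin{proof}
Let $\delta=\dist(y,4^j\Z)$. Since $y$ lies under a tent of $g_i$, the value $g_i(y)$ is the distance from $y$ to the nearer end of the base of that tent. This end belongs to $4^{i-1}\Z\subseteq4^j\Z$, so $g_i(y)\ge\delta$. On the other hand $\delta\le2\cdot4^{j-1}$, so $g_j(y)=\max\{\delta-4^{j-1},0\}\le\delta/2$.
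\end{proof}

\begin{lemma}\label{lem:doubling}
Every subset of $X_k$ has doubling constant at most $512$.
\end{lemma}

\begin{proof}
Let $B$ be a ball of radius $2r$ in the subset, and fix a representation $F_S(x)$ for each of its points. It suffices to split $B$ into at most $512$ classes of diameter at most $r$, since each class lies in the ball of radius $r$ around any of its members.

The $e_0$-coordinates $Lx$ of the points of $B$ lie in an interval of length $4r$. Cut it into $16$ pieces of length $r/4$, and consider the points belonging to one piece, whose midpoint we call $Ly$. By \eqref{eq:lip}, each of these points satisfies
\begin{equation}\label{eq:slide}
\|F_S(x)-F_S(y)\|_p\le r/4 .
\end{equation}
Let $J=\{i\in[k]: r/4<g_i(y)\le5r\}$. As $2^5>20$, Lemma~\ref{lem:geom} gives $|J|\le5$. Classify the points of the piece by $S\cap J$. Over all pieces this makes at most $16\cdot2^5=512$ classes.

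Let $F_S(x)$ and $F_T(x')$ be in the same class. They are at distance at most $4r$, so \eqref{eq:slide} gives $\|F_S(y)-F_T(y)\|_p\le5r$. Thus every $i$ in the symmetric difference $S\triangle T$ has $g_i(y)\le5r$. Such an $i$ is not in $J$, so in fact $g_i(y)\le r/4$. By Lemma~\ref{lem:geom},
\[
\|F_S(y)-F_T(y)\|_p\le\sum_{i\in S\triangle T}g_i(y)\le\frac r4\left(1+\frac12+\frac14+\cdots\right)=\frac r2 .
\]
Using \eqref{eq:slide} again, $\|F_S(x)-F_T(x')\|_p\le r/4+r/2+r/4=r$.
\end{proof}

\end{document}
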